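# A short proof of the Wasserstein inversion inequality for deconvolution, and its correct form in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inversion inequality of Rousseau and Scricciolo bounds the 1-Wasserstein distance between two signal distributions by distances between their noisy versions. We give a proof based on one Fourier estimate and one telescoping identity. In dimension one it yields the whole theorem, with a logarithmic factor removed. In every dimension $d\ge2$ we show that the theorem as printed is false, already for Laplace noise. The same short proof gives two correct versions in all dimensions, one for the full Wasserstein distance and one for projections.

## 1. Background and results

### Setting

Write $\hat\sigma(t)=\int e^{it\cdot x}\,d\sigma(x)$, and let $\|\sigma\|_1$ be the total variation norm. Integrable functions are identified with measures. For $s>0$, the dilation $\sigma_s$ is defined by $\hat\sigma_s(t)=\hat\sigma(st)$. For a unit vector $v$, let $P_v\sigma$ be the image of $\sigma$ under $x\mapsto v\cdot x$.

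The noise has law $\eta=f^{\otimes d}$, where $f$ is a probability density on $\mathbb R$ with finite first moment. As in [RS, Assumption 3.1], $\hat f$ has no zeros, and the $C^1$ function $r=1/\hat f$ satisfies, for some $A,\beta>0$,
$$|r(t)|\le A(1+|t|)^{\beta},\qquad |r'(t)|\le A(1+|t|)^{\beta-1}.\tag{N}$$
The signal laws $\mu,\nu$ are probability measures on $\mathbb R^d$ with finite first moments. Put
$$\Delta=\mu-\nu,\qquad g=\eta*\Delta .$$
Thus $g$ is the difference of the two observation densities.

Fix any real even kernel $K$ with $\int(1+|x|)|K|<\infty$, with $\hat K=1$ on $[-1,1]$ and $\hat K=0$ outside $[-2,2]$. Put $\kappa=K^{\otimes d}$.

For a finite signed measure $\sigma$, define
$$\|\sigma\|_W=\sup\Big\{\Big|\int\varphi\,d\sigma\Big|:\ \varphi\text{ bounded and 1-Lipschitz}\Big\}.$$
Kantorovich–Rubinstein duality [V, Remark 6.5] and truncation give $W_1(\mu,\nu)=\|\Delta\|_W$ and $W_1(\eta*\mu,\eta*\nu)=\|g\|_W$. The smoothing biases at bandwidth $h$ are
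$$b(\mu)=\|\mu-\kappa_h*\mu\|_W,\qquad b_v(\mu)=\|P_v(\mu-\kappa_h*\mu)\|_W .$$
On the line, the $W$-norm of a measure of mass zero is the $L^1$ norm of its distribution function. So $b_v$ is exactly the bias used in [RS].

Finally, $D_j^\alpha\sigma$ denotes the integrable function with Fourier transform $(-it_j)^\alpha\hat\sigma(t)$, when there is one. On the line we omit $j$.

### The statement of Rousseau and Scricciolo

We follow the arXiv version of [RS]. For a unit vector $v$, let $I=\{j:|v_j|>h\}$ and
$$c_h(v)=\begin{cases}|\log h|,&\beta|I|\le1,\\ h^{1-\beta|I|}\prod_{j\in I}|v_j|^\beta,&\beta|I|>1.\end{cases}$$
Their main theorem, Theorem 3.1, asserts that for small $h$,
$$\|\Delta\|_W\lesssim h+\|g\|_W+T,\qquad T=|\log h|\,\sup_v c_h(v)\|P_vg\|_1 .\tag{RS}$$
It also asserts that the term $h$ can be replaced by $h^{\alpha+1}$ if, for some $\alpha>0$,
$$\sup_v\|D^\alpha P_v\nu\|_1\le C_1,\qquad \sup_v b_v(\mu)\le C_1h^{\alpha+1}.\tag{S}$$
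For this part they further assume $\sup_v\int|t|^\alpha|\hat\nu(tv)|\,dt<\infty$, which we do not need.

The constant and the threshold for $h$ may depend on $\nu$, but not on $\mu$. This uniformity is used in [RS], and without it the statement is empty, since $T\to\infty$ as $h\to0$ for any fixed $\mu\ne\nu$.

### Previous work

Inversion by smoothing goes back to Nguyen [N]. It was refined on the line by Gao and van der Vaart [GV] and by Scricciolo [S]. The inequality of [RS] improves on these, using a splitting into low and high frequencies from Dedecker, Fischer and Michel [DFM].

More recently, Xiong, Ju and Rao [XJR] treated univariate Laplace noise with explicit dependence on the parameters. Bariletto, Le, Rinaldo and Ho [BLRH] used duality for compactly supported signals. For isotropic noise of order $\beta$ they bound $W_1$ by the power $1/(d+\beta+1)$ of $\|g\|_1$. They obtain the power $1/\beta$ when a differential operator of order $\beta$ inverts the noise.

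The only argument I know in the generality of (N) is the original one [RS, §6.1 and Lemmas A.1–A.2]. It reduces to projections, splits frequency into two ranges and space into three, and estimates six integrals, most of them by further subdivision along the ordered coordinates of $v$.

The reduction uses the bound $W_1(\mu,\nu)\le C_d\sup_vW_1(P_v\mu,P_v\nu)$ from [BG]. That bound is now known to fail for $d\ge2$; see [NS, Theorem 1.1] and the references there. This leaves a gap in the proof, but does not by itself decide whether (RS) is true.

### What is new

Let $\omega(h)$ equal $h^{1-\beta d}$, $|\log h|$ or $1$, according as $\beta d>1$, $\beta d=1$ or $\beta d<1$.

**Theorem A.** *Assume (N). There is $C=C(d,\beta,A,K)$ such that the following hold for all $\mu,\nu$ and all $0<h\le1/2$.*

*(a) For the full distance,*
$$\|\Delta\|_W\le C\big(h+\|g\|_W+\omega(h)\|g\|_1\big).$$

*(b) For every unit vector $v$,*
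$$\|P_v\Delta\|_W\le C\big(h+\|P_vg\|_W+|\log h|\max\{1,c_h(v)\}\,\|P_vg\|_1\big).$$
*Unless $1/d<\beta<1$, the maximum can be replaced by $c_h(v)$.*

*(c) The term $h$ can be replaced by $h^{\alpha+1}$ in (b) under (S), and in (a) under*
$$\max_j\|D_j^\alpha\nu\|_1\le C_1,\qquad b(\mu)\le C_1h^{\alpha+1}.\tag{S$'$}$$
*The constant then also depends on $\alpha$ and $C_1$.*

For $d=1$, conditions (S) and (S′) coincide and $\omega(h)\le Cc_h(\pm1)$. So Theorem A contains both assertions of [RS, Theorem 3.1], without the leading factor $|\log h|$ in $T$.

For $d\ge2$, I do not prove the printed statement, because it is false. The next theorem also shows that the two other changes made in Theorem A are needed.

**Theorem B.** *Let $d\ge2$. Say that an inequality fails if the ratio of its left side to its right side tends to infinity for one fixed $\nu$ and some sequence of pairs $(\mu,h)$ with $h\to0$.*

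1. *For Laplace noise, (RS) fails. So does its version with $h^{\alpha+1}$ under (S), with $\alpha=1$.*
2. *For Laplace noise and $\alpha=1$, the $h^{\alpha+1}$ version of (a) fails if (S′) is replaced by (S).*
3. *For any noise satisfying (N) with $1/d<\beta<1$, (RS) fails even with the smaller left side $\sup_v\|P_v\Delta\|_W$. Hence the maximum in (b) is needed in this range.*

Section 2 is the entire proof of Theorem A. Beyond duality and basic Fourier analysis, it uses only the Hausdorff–Young inequality $\|\hat m\|_{p/(p-1)}\le C_p\|m\|_p$ for $1<p\le2$.

The tools are classical. Lemma 1 is a Carlson–Beurling type estimate, whose case $p=2$ is also used in [RS], and the telescoping is that of Littlewood and Paley. The simplification comes from inverting the noise one coordinate and one scale at a time, so that the product $\prod_jr(v_jt)$ is never differentiated.

## 2. Proof of Theorem A

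We use three elementary facts, where $M=\int|x||\kappa(x)|\,dx$:
$$\|\sigma*\tau\|_W\le\|\sigma\|_W\|\tau\|_1,\qquad \|\delta_0-\kappa_s\|_W\le Ms,\qquad \|\partial_jF\|_W\le\|F\|_1.\tag{1}$$
The first is Fubini's theorem. The second follows from $\int\kappa=1$ and $|\varphi(0)-\varphi(sx)|\le s|x|$. In the third, $F\in L^1$ and $\partial_jF$ is a finite measure. It follows by integration by parts, after mollifying and cutting off $\varphi$.

Note also that $P_v$ commutes with convolution and increases neither norm.

### Step 1. Inverting one coordinate of the noise

**Lemma 1.** *Let $1<p\le2$, and let $m\in C^1(\mathbb R)$ with $m,m'\in L^1\cap L^p$. Then $m=\hat u$ for a function $u$ with $\|u\|_1\le C_p\|m+m'\|_p$.*

*Proof.* Let $u$ be the inverse Fourier transform of $m$. Then $(1+ix)u$ is the inverse transform of $m+m'$. By the Hölder and Hausdorff–Young inequalities,
$$\|u\|_1\le\|(1+ix)^{-1}\|_p\,\|(1+ix)u\|_{p/(p-1)}\le C_p\|m+m'\|_p.\qquad\square$$

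In every application below $m(-t)=\overline{m(t)}$, so $u$ is real.

**Lemma 2.** *For each $R\ge0$ there is a signed measure $L^{(R)}$ on $\mathbb R$ whose Fourier transform equals $r$ on $[-R,R]$, with $\|L^{(R)}\|_1\le C(1+R)^\beta$.*

*Proof.* Take $L^{(0)}=\delta_0$. For $R>0$, let $m(t)=\hat K(t)r(Rt)$ and $\gamma=\max\{1-\beta,0\}<1$. The function $m$ is supported in $[-2,2]$. There, (N) gives
$$|m(t)|+|m'(t)|\le C(1+R)^\beta+CR(1+R|t|)^{\beta-1}\le C(1+R)^\beta|t|^{-\gamma}.$$
Apply Lemma 1 with a fixed $p\in(1,2]$ such that $p\gamma<1$, and take $L^{(R)}=u_{1/R}$. $\square$

### Step 2. Telescoping

We treat (a) and (b) together.

- For (a), let $P$ be the identity, $E=\mathbb R^d$ and $a_j=1$.
- For (b), let $P=P_v$, $E=\mathbb Rv$ and $a_j=|v_j|$.

In both cases $P\sigma$ is determined by the restriction of $\hat\sigma$ to $E$, and $|t_j|\le a_j|t|$ for $t\in E$. Put
$$Q^{(s)}=\bigotimes_{j=1}^dL^{(2\sqrt d\,a_j/s)},\qquad G(s)=s\prod_{j=1}^d(1+a_j/s)^\beta .$$
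By Lemma 2, $\|Q^{(s)}\|_1\le CG(s)/s$, and the Fourier transforms of $Q^{(s)}*g$ and $\Delta$ agree at every $t\in E$ with $|t|\le2\sqrt d/s$. For larger $|t|$, both $\hat\kappa_s$ and $\hat\kappa_{2s}$ vanish.

Let $H$ be the number of the form $2^kh$ in $[1,2)$, and let $S=\{h,2h,\dots,H/2\}$. Since $\kappa_h=\kappa_H+\sum_{s\in S}(\kappa_s-\kappa_{2s})$, comparing Fourier transforms on $E$ gives
$$P(\kappa_h*\Delta)=P(\kappa_H*Q^{(H)})*Pg+\sum_{s\in S}P(\kappa_s-\kappa_{2s})*PQ^{(s)}*Pg.$$
Now apply (1). In the first term, put the $W$-norm on $Pg$; the other factor has bounded total variation. In each summand, put the $W$-norm on the first factor, using $\|\kappa_s-\kappa_{2s}\|_W\le3Ms$. We obtain
$$\boxed{\ \|P\Delta\|_W\le\|P(\Delta-\kappa_h*\Delta)\|_W+C\|Pg\|_W+C\|Pg\|_1\sum_{s\in S}G(s).\ }\tag{2}$$
By (1), the first term on the right is at most $2Mh$.

### Step 3. The sum

In case (a), $G(s)\le2^{\beta d}s^{1-\beta d}$ for $s\le1$. The geometric sum is at most $C\omega(h)$, which proves (a).

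In case (b), $\log G(e^x)=x+\beta\sum_j\log(1+a_je^{-x})$ is convex in $x$. So for $h\le s\le1$,
$$G(s)\le\max\{G(1),G(h)\}\le2^{\beta d}\max\Big\{1,\ h^{1-\beta|I|}\prod_{j\in I}|v_j|^\beta\Big\}\le2^{\beta d}\max\{1,c_h(v)\}.$$
Since $S$ has at most $C|\log h|$ elements, the inequality in (b) follows.

For the last sentence of (b), it suffices to bound $c_h(v)$ from below. If $\beta|I|\le1$, as is always the case when $\beta d\le1$, then $c_h(v)\ge\log2$. If $\beta|I|>1$ and $\beta\ge1$, then $I$ contains the index of the largest $|v_j|$, so
$$c_h(v)=h\prod_{j\in I}(|v_j|/h)^\beta\ge h^{1-\beta}d^{-\beta/2}\ge d^{-\beta/2}.$$

### Step 4. Smooth signals

The first term on the right of (2) is at most the bias of $\mu$ plus the bias of $\nu$. The former is bounded by hypothesis, so we only need to bound the latter.

Let $k$ be a signed measure on $\mathbb R$ with $\hat k=1$ on $[-1,1]$ and $\int(1+|x|)\,d|k|\le C$. The function
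$$m(t)=(1-\hat k(t))(-it)^{-\alpha-1}$$
vanishes on $[-1,1]$ and satisfies $|m|+|m'|\le C|t|^{-\alpha-1}$. By Lemma 1, $m=\hat u$ with $\|u\|_1\le C$. Write $*_j$ for convolution in the $j$th variable. Comparing Fourier transforms gives
$$\sigma-k_h*_j\sigma=h^{\alpha+1}\,\partial_j\big(u_h*_jD_j^\alpha\sigma\big).$$
Hence, by (1),
$$\|\sigma-k_h*_j\sigma\|_W\le Ch^{\alpha+1}\|D_j^\alpha\sigma\|_1.\tag{3}$$

Under (S), take $\sigma=P_v\nu$ and $k=P_v\kappa$. This gives $b_v(\nu)\le Ch^{\alpha+1}$ uniformly in $v$.

Under (S′), take $\sigma=\nu$ and $k=K$, and smooth one coordinate at a time. This gives
$$b(\nu)\le\sum_{j=1}^d\|K\|_1^{j-1}\|\nu-K_h*_j\nu\|_W\le Ch^{\alpha+1}.$$
This proves (c) and completes the proof of Theorem A. $\blacksquare$

## 3. Proof of Theorem B

Fix a Schwartz probability density $\phi$ with $\hat\phi$ supported in $B=[-\frac18,\frac18]^d$. For example, normalise the square of a real Schwartz function whose Fourier transform is supported in $B/2$.

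### Parts 1 and 2

Here $\hat f(t)=(1+t^2)^{-1}$ and $\beta=2$. Take $\nu=\phi$. It satisfies all the smoothness conditions on $\nu$ in Section 1 with $\alpha=1$.

We add waves in many directions, arranged so that each projection sees at most one of them. Superposition over many directions is also the idea behind the different construction in [NS].

**The perturbation.** For $N=2^n$, there are signs $\epsilon_0,\dots,\epsilon_{N-1}$ with $|\sum_k\epsilon_kz^k|\le\sqrt{2N}$ on $|z|=1$. These are the Rudin–Shapiro signs [R]. Indeed, the recursion
$$U_0=V_0=1,\qquad U_{n+1}=U_n+z^{2^n}V_n,\qquad V_{n+1}=U_n-z^{2^n}V_n$$
gives $|U_n|^2+|V_n|^2=2^{n+1}$ on the circle, and we take the coefficients of $U_n$. Put
$$\xi_k=(N+k,N,\dots,N),\qquad w(x)=\frac1{\sqrt{2N}}\sum_{k=0}^{N-1}\epsilon_k\cos(\xi_k\cdot x),\qquad\mu=(1+w)\phi .$$
Then $|w|\le1$. Since $\hat\phi$ vanishes at all nonzero integer points, $\int w\phi=0$ and $\int w^2\phi=1/4$. In particular, $\mu$ is a probability measure.

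Bernstein's inequality states that $\|p'\|_\infty\le D\|p\|_\infty$ for a trigonometric polynomial $p$ of degree at most $D$. It gives $|\partial_jw|\le2N$. Testing $\Delta=w\phi$ against $w$ therefore yields
$$\|\Delta\|_W\ge\frac1{8\sqrt d\,N}.\tag{4}$$

**Its projections.** The $k$th term of $\Delta$ has Fourier transform supported in $\pm(\xi_k+B)$. On $\xi_k+B$, write $t_1=N+k+y$ and $t_2=N+y'$, with $|y|,|y'|\le1/8$. Then
$$\Big|N\frac{t_1}{t_2}-(N+k)\Big|=\frac{|Ny-(N+k)y'|}{N+y'}\le\frac37<\frac12 .$$
So a line through the origin meets $\pm(\xi_k+B)$ for at most one $k$. All the other terms project to zero, and hence
$$\|P_v\Delta\|_1\le N^{-1/2}\quad\text{for every }v.\tag{5}$$

On the support of $\hat\Delta$ we have $N/2\le|t_j|\le2N$ for all $j$. Thus $\Delta=(\delta_0-\kappa_{4/N})*\Delta$, and (1) and (5) give
$$\|\Delta\|_W\le CN^{-1},\qquad\|P_v\Delta\|_W\le CN^{-3/2}.\tag{6}$$

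**The effect of the noise.** The function $m(t)=(1-\hat K(4t))/(1+N^2t^2)$ vanishes for $|t|\le1/4$ and satisfies $|m|+|m'|\le CN^{-2}t^{-2}$. By Lemma 1 and dilation, there is a function $q$ with $\hat q(t)=m(t/N)$ and $\|q\|_1\le CN^{-2}$.

Since $\hat q=\hat f$ for $|t|\ge N/2$, we have $g=q^{\otimes d}*\Delta$. Therefore
$$\|g\|_1\le CN^{-2d},\qquad\|g\|_W\le CN^{-2d-1},\qquad\|P_vg\|_1\le CN^{-2d-1/2}.\tag{7}$$

**Proof of part 1.** Take $h=1/(N\log N)$. Since $c_h(v)\le h^{1-2d}$, (7) gives $T\le C(\log N)^{2d}N^{-3/2}$. The right side of (RS) is therefore $o(1/N)$, and (RS) fails by (4).

For large $N$, $\hat\mu$ is supported in $[-1/h,1/h]^d$, so $\kappa_h*\mu=\mu$. Thus (S) holds, and the version with $h^2$ fails as well.

**Proof of part 2.** Take $h=N^{-3/4}$. By (3) and (6),
$$b_v(\mu)\le b_v(\nu)+(1+\|\kappa\|_1)\|P_v\Delta\|_W\le Ch^2,$$
so (S) holds with $\alpha=1$. But (7) gives
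$$h^2+\|g\|_W+\omega(h)\|g\|_1\le C\big(N^{-3/2}+N^{-d/2-3/4}\big)=o(1/N),$$
and (4) again shows failure.

### Part 3

Let $\rho_n=n^42^{-n}$ and
$$\nu=\frac16\sum_{n\ge1}n^22^{-n}\,\phi_{1/\rho_n}.$$
This is a probability measure. Its first moment is finite because $\sum n^{-2}<\infty$. For large $n$, put
$$h=2^{-n},\qquad\xi=(n,\rho_n,\dots,\rho_n),\qquad\Delta=\tfrac16n^2h\,\phi_{1/\rho_n}(x)\cos(\xi\cdot x).$$
The transform $\hat\Delta$ is supported in $\pm(\xi+\rho_nB)$, and $\mu=\nu+\Delta$ is a probability measure. Testing against $\cos(\xi\cdot x)$, which depends on a single projection, gives
$$\sup_v\|P_v\Delta\|_W\ge\frac{n^2h}{12|\xi|}\ge\frac{nh}{24}.$$

We show that the right side of (RS) is $o(nh)$. Since $\kappa_{4/n}*\Delta=0$, (1) gives $\|\Delta\|_W\le Cnh$ and
$$\|g\|_W\le\|\eta-\kappa_{4/n}*\eta\|_1\,\|\Delta\|_W=o(nh).$$
The last step holds because $\eta\in L^1$ and $(\kappa_s)$ is an approximate identity.

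If $P_vg\ne0$, the line $\mathbb Rv$ meets $\xi+\rho_nB$. Then $|v_1|\ge1/2$ and $n^3h/2\le|v_j|\le2n^3h$ for $j\ge2$. So $|I|=d$, and since $\beta d>1$, we get $c_h(v)\le Cn^{3d}h^{1-\beta}$. As $\|P_vg\|_1\le n^2h$ and $\beta<1$,
$$T\le Cn^{3d+3}h^{2-\beta}=o(h).$$
This completes the proof of Theorem B. $\blacksquare$

## 4. Two consequences

**A sharp Hölder bound.** Suppose $\beta d>1$ and $g\ne0$. Taking $h=\frac12(\|g\|_1/2)^{1/(\beta d)}$ in Theorem A(a) gives
$$W_1(\mu,\nu)\le C\Big(W_1(\eta*\mu,\eta*\nu)+\|g\|_1^{1/(\beta d)}\Big).$$
For Laplace noise the exponent is optimal. This follows from (4) and the first two bounds in (7), whose proofs also work for $d=1$.

**From Hellinger rates to Wasserstein rates.** Let $M_k$ denote the $k$th absolute moment. Suppose that the Hellinger distance between $\eta*\mu$ and $\eta*\nu$ is at most $\varepsilon\le1/2$, and that
$$M_4(\eta*\nu)\le C_2,\qquad M_4(\eta*\mu)\le C_2\varepsilon^{-2}.$$
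The Cauchy–Schwarz inequality gives
$$\int|y|^k|g(y)|\,dy\le\varepsilon\big(2M_{2k}(\eta*\mu)+2M_{2k}(\eta*\nu)\big)^{1/2}.$$
The case $k=2$ shows that $M_2(\eta*\mu)\le3\sqrt{C_2}$. The cases $k=1$ and $k=0$ then give $\|g\|_W+\|g\|_1\le C\varepsilon$. By Theorem A(a), in every dimension,
$$W_1(\mu,\nu)\le C\varepsilon^{1/\max\{\beta d,1\}},$$
with an extra factor $|\log\varepsilon|$ only when $\beta d=1$.

This is the passage from Hellinger contraction to Wasserstein contraction needed for the first assertion of [RS, Theorem 4.1], now obtained without projections. I make no claim about the multivariate estimator in [RS, Theorem 5.2], whose analysis uses the printed form of (RS).
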